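\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\un}{\underline}
\newcommand{\X}{\bar{X}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\textbf{Ergodic approximation of a stationary diffusion:\\ a short proof of the Central Limit Theorem\\ for path functionals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Central Limit Theorem of Pag\`es and Panloup for Lipschitz path functionals of the Euler scheme with decreasing step of an ergodic diffusion. The functional is centred by a bounded corrector, and the characteristic function of its time integral is then differentiated in time. No martingale limit theorem and no almost sure ergodic theorem is needed. One argument covers both Euler schemes and the diffusion itself, under slightly weaker assumptions than the original ones.
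\end{abstract}

\medskip
\noindent\textit{AMS classification}: 60F05, 60G10, 60J60, 65C05.

\section{Introduction}

In \cite{PP12}, Pag\`es and Panloup proved a Central Limit Theorem (CLT) for the procedure they had introduced in \cite{PP09} to compute the stationary expectation of a path functional of a diffusion. For functions of the current position, the CLT is due to Bhattacharya \cite{Bha} in the case of the process itself and to Lamberton and Pag\`es \cite{LP02,LP03} in the case of the Euler scheme with decreasing step. Later works such as \cite{PR,PX} also deal with this marginal case, and \cite{PP14} studies a modified procedure. For the path-dependent theorem we know of no proof other than the one in \cite{PP12}. The purpose of this paper is to give a much simpler one.

Let $W$ be a $q$-dimensional Brownian motion with augmented filtration $(\cF_t)$, and consider in $\R^d$ the equation
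\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,
\end{equation}
whose coefficients are \emph{Lipschitz continuous} throughout the paper. We write $X^x$ for the solution started at $x$, $(P_t)$ for the semigroup and $\mathcal A g=\langle\nabla g,b\rangle+\frac12\mathrm{Tr}(\sigma^*D^2g\,\sigma)$ for the generator.

We fix a \emph{nonincreasing} sequence of positive steps $(\gamma_n)_{n\ge1}$ such that
\[
\gamma_n\to0\qquad\text{and}\qquad\Gamma_n:=\gamma_1+\dots+\gamma_n\to+\infty\qquad(\Gamma_0=0).
\]
For $s\in[\Gamma_n,\Gamma_{n+1})$, put $\un s=\Gamma_n$ and $\gamma(s)=\gamma_{n+1}$. The \emph{genuine} Euler scheme $\xi$ and the \emph{stepwise constant} Euler scheme $\X$ started at $x_0\in\R^d$ are given by
\begin{equation}\label{euler}
\xi_t=x_0+\int_0^tb(\xi_{\un s})\,ds+\int_0^t\sigma(\xi_{\un s})\,dW_s,\qquad \X_t=\xi_{\un t}.
\end{equation}
With $\alpha^{(s)}=(\alpha_{s+u})_{u\ge0}$, the empirical mean of a functional $\Phi$ along a path $\alpha$ is
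\[
\bar\nu^{(n)}(\alpha,\Phi)=\frac1{\Gamma_n}\sum_{k=1}^n\gamma_k\Phi(\alpha^{(\Gamma_{k-1})})=\frac1{\Gamma_n}\int_0^{\Gamma_n}\Phi(\alpha^{(\un s)})\,ds .
\]

\medskip
\noindent{\sc Additional notations.} $\rhd$ We set $\|\sigma\|^2=\mathrm{Tr}(\sigma\sigma^*)$ and $\|\alpha\|_R=\sup_{0\le u\le R}|\alpha_u|$.

\noindent$\rhd$ $\BL_R$ is the set of bounded real functionals on $\mathcal C(\R_+,\R^d)$ that are Lipschitz for $\|\cdot\|_R$. For $\Phi\in\BL_R$ we put $f_\Phi(x)=\E[\Phi(X^x)]$. This function is bounded and Lipschitz, by the standard estimate $\E\|X^x-X^y\|_R\le C|x-y|$.

\noindent$\rhd$ Constants denoted by $C$, or implied by $O(\cdot)$, are deterministic and do not depend on the time variables.

\section{Main results}
\subsection{Assumptions and background}

Fix $T>0$ and a real functional $F$ on the c\`adl\`ag paths $[0,T]\to\R^d$. For a path $\alpha$ indexed by $\R_+$, $F(\alpha)$ means $F(\alpha|_{[0,T]})$; this is written $F_T(\alpha)$ in \cite{PP12}. The assumptions on the diffusion are the following, where $a\in(0,1]$.

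\medskip
\noindent$\mathbf{(S_{a,1})}$: There is a $\mathcal C^2$ function $V:\R^d\to(0,\infty)$ tending to $+\infty$ at infinity, with $|\nabla V|\le C\sqrt V$ and $D^2V$ bounded, and there are $C_a,\rho>0$ and $\beta\in\R$ such that
\[
|b|^2+\|\sigma\|^2\le C_aV^a\qquad\text{and}\qquad\langle\nabla V,b\rangle+\lambda_1\|\sigma\|^2\le\beta-\rho V^a .
\]
Here $\lambda_1$ is the least nonnegative number such that $D^2V\le2\lambda_1I_d$ on $\R^d$.

\medskip
\noindent$\mathbf{(S^\nu)}$: The semigroup $(P_t)_{t\ge0}$ has exactly one invariant distribution $\nu$.

\medskip
\noindent Let $\PP_\nu$ and $\E_\nu$ refer to the stationary solution of \eqref{sde}, so that $\PP_\nu(\Phi)=\nu(f_\Phi)$. The assumptions on $F$ are those of \cite{PP12}.

\medskip
\noindent$\mathbf{(C_F^1)}$: $F$ is bounded, and Lipschitz for $\|\cdot\|_T$.

\medskip
\noindent$\mathbf{(C_F^2)}$: The Poisson equation $\mathcal Ag_F=f_F-\nu(f_F)$ has a bounded $\mathcal C^2$ solution $g_F$ whose derivatives are bounded and Lipschitz.

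\medskip
\noindent Finally, for $\kappa\in(0,\frac12]$, we consider the step condition

\medskip
\noindent$\mathbf{(H_\kappa)}$: $\displaystyle\sum_{k=1}^n\gamma_k^{1+\kappa}=o\big(\sqrt{\Gamma_n}\big)$ as $n\to+\infty$.

\subsection{Main results}

\begin{theorem}\label{th1}
Assume $\mathbf{(S_{a,1})}$, $\mathbf{(S^\nu)}$, $\mathbf{(C_F^1)}$ and $\mathbf{(C_F^2)}$. Set $A^x_t=\int_0^t\big(F(X^x_{u+\cdot})-f_F(X^x_u)\big)du$ and
\begin{equation}\label{var}
\sigma_F^2=\frac1T\int\E\Big[\Big(\E(A^x_{2T}\,|\,\cF_{2T})-\E(A^x_T\,|\,\cF_T)-\int_T^{2T}\langle\sigma^*\nabla g_F(X^x_u),dW_u\rangle\Big)^2\Big]\nu(dx).
\end{equation}
$(a)$ {\sc Genuine Euler scheme}: if $\mathbf{(H_{1/2})}$ holds, then
\[
\sqrt{\Gamma_n}\,\big(\bar\nu^{(n)}(\xi,F)-\PP_\nu(F)\big)\xrightarrow[n\to+\infty]{\mathcal L}\mathcal N(0,\sigma_F^2).
\]
$(b)$ {\sc Stepwise constant Euler scheme}: if $\mathbf{(H_\kappa)}$ holds for some $\kappa\in(0,\frac12)$, then
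\[
\sqrt{\Gamma_n}\,\big(\bar\nu^{(n)}(\X,F)-\PP_\nu(F)\big)\xrightarrow[n\to+\infty]{\mathcal L}\mathcal N(0,\sigma_F^2).
\]
\end{theorem}

\begin{remark}
This contains Theorem 1 of \cite{PP12}, whose assumptions imply ours.
\begin{itemize}
\item The Lyapunov condition $\mathbf{(S_{a,p})}$, $p>2$, assumed there is $\mathbf{(S_{a,1})}$ with $\lambda_1$ replaced by a constant $\lambda_p\ge\lambda_1$.
\item There, $\nu$ has to be the only invariant distribution of $P_T$. This implies $\mathbf{(S^\nu)}$.
\item The step conditions there are $\sum_k\gamma_k^{3/2-\delta}/\sqrt{\Gamma_k}<\infty$, with $\delta=0$ in $(a)$ and some $\delta>0$ in $(b)$. As $\gamma_k\to0$, one may take $\delta<\frac12$, and Kronecker's lemma gives $\mathbf{(H_{1/2-\delta})}$.
\end{itemize}
The additional growth condition $\liminf_{|x|\to\infty}V^{p+a-1}(x)/|x|>0$ of \cite{PP12} is not needed.
\end{remark}

The two other theorems of \cite{PP12} come from the same argument.

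\begin{theorem}\label{th2}
Assume $\mathbf{(S_{a,1})}$, $\mathbf{(S^\nu)}$, $\mathbf{(C_F^1)}$ and $\mathbf{(C_F^2)}$. For every $x\in\R^d$,
\[
\sqrt t\,\Big(\frac1t\int_0^tF(X^x_{s+\cdot})\,ds-\PP_\nu(F)\Big)\xrightarrow[t\to+\infty]{\mathcal L}\mathcal N(0,\sigma_F^2).
\]
Under $\mathbf{(H_{1/2})}$, the same is true with $\xi$ in place of $X^x$.
\end{theorem}

The proof in \cite{PP12} cuts time into blocks of length $T$ and splits the error into four martingales and three remainders. Most of the work goes into the bracket of the sum of the martingales. Its convergence rests on an almost sure ergodic theorem for $(\xi_{kT})_k$ with unbounded test functions, which is in turn built on \cite{LP03}.

We use none of these steps. A bounded corrector first turns $F$ into a functional $G$ that has mean zero from \emph{every} starting point. We then differentiate in time the complex exponential of the integral, divided by the expected Gaussian characteristic function. The first order term is negligible because $G$ is centred. The second order term is the time average of a bounded functional against a slowly varying weight. Only its \emph{expectation} matters, so tightness of some deterministic measures and uniqueness of $\nu$ show that it vanishes. The tools used without proof are It\^o's formula, the Markov property, the Burkholder--Davis--Gundy (BDG) inequality, Gronwall's lemma and the theorems of Prokhorov and L\'evy.

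Each ingredient has antecedents. Lemma~\ref{finite} consists of classical finite horizon estimates, also used in \cite{PP12}. Lemma~\ref{lyap} is the simplest case of the Lyapunov argument of \cite{LP02,LP03}. Correction by a solution of the Poisson equation goes back to \cite{GL,Bha}. Lemma~\ref{aver} is the Krylov--Bogolyubov argument with a weight, in the spirit of stochastic averaging \cite{Ku}; an unweighted, almost sure form of that argument appears in \cite[Lemma 3]{PP12}. Expanding a characteristic function after removing the neighbouring terms is the method of Stein and Tikhomirov \cite{St,Ti}, and compensated exponentials are familiar from proofs of the martingale CLT \cite{HH}. Our contribution is to combine them through the corrector \eqref{K} and Proposition~\ref{clt}.

Section~\ref{prel} contains the estimates on the scheme and the construction of the corrector. Section~\ref{char} proves a CLT for centred functionals, from which both theorems are deduced in Section~\ref{proofs}. The Appendix checks that the variance we obtain is \eqref{var}.

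\section{Preliminaries}\label{prel}

From now on $\mathbf{(S_{a,1})}$, $\mathbf{(S^\nu)}$, $\mathbf{(C_F^1)}$ and $\mathbf{(C_F^2)}$ are in force. Put $h=V^{a/2}$. Since $\inf V>0$ and $|\nabla h|\le CV^{(a-1)/2}$, the function $h$ is Lipschitz. It tends to infinity at infinity, and
\[
|b|+\|\sigma\|\le Ch,\qquad h\le CV^a.
\]
All discretization errors will be measured by
\[
e_\kappa(s)=\gamma(s)^\kappa\,\E[h(\X_s)],\qquad\kappa\ge0 .
\]
Note that $e_\kappa(\un s)=e_\kappa(s)$.

\begin{lemma}\label{finite}
Let $R>0$, $\Phi\in\BL_R$ and $\kappa\in(0,\frac12)$. For every $s\ge0$,

\smallskip
\noindent$(i)$ $\ \E\big|\E[\Phi(\xi^{(s)})\,|\,\cF_s]-f_\Phi(\X_s)\big|\le Ce_{1/2}(s)$,

\smallskip
\noindent$(ii)$ $\ \E\|\xi^{(s)}-\xi^{(\un s)}\|_R+\E\|\X^{(\un s)}-\xi^{(\un s)}\|_R\le Ce_\kappa(s)$.
\end{lemma}

\begin{proof}
Write $\tE=\E[\,\cdot\,|\,\cF_{\un s}]$, $x=\X_s$ and $I=[\un s,s+R]$, an interval of length at most $R+\gamma_1$. Let $r\ge2$. The function $\psi(v)=\sup_{u\in[\un s,v]}\tE[h^r(\xi_u)]$ is finite on $I$, since $I$ meets finitely many steps. By \eqref{euler} and the BDG and H\"older inequalities, for $u\le v$ in $I$,
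\[
\tE\sup_{w\in[u,v]}|\xi_w-\xi_u|^r\le C(v-u)^{\frac r2-1}\int_u^v\psi(w)\,dw .
\]
As $h$ is Lipschitz, the choice $u=\un s$ gives $\psi(v)\le Ch^r(x)+C\int_{\un s}^v\psi(w)dw$. By Gronwall's lemma $\psi\le Ch^r(x)$ on $I$, and therefore
\begin{equation}\label{incr}
\tE\sup_{w\in[u,v]}|\xi_w-\xi_u|^r\le Ch^r(x)\,(v-u)^{r/2}.
\end{equation}

$(i)$ Let $X'$ be the solution of \eqref{sde} started at $x$ and driven by $W_{s+\cdot}-W_s$, so that $\E[\Phi(X')\,|\,\cF_s]=f_\Phi(x)$. The steps are nonincreasing, so \eqref{incr} gives $\tE|\xi_w-\X_w|^2\le C\gamma(s)h^2(x)$ for $w\in I$. Subtracting the equations of $\xi^{(s)}$ and $X'$ and using BDG, we see that the finite function $D(v)=\tE\|\xi^{(s)}-X'\|_v^2$ satisfies, for $v\le R$,
\[
D(v)\le C\,\tE|\xi_s-\X_s|^2+C\int_0^v\tE|\X_{s+u}-X'_u|^2du\le C\gamma(s)h^2(x)+C\int_0^vD(u)\,du .
\]
Hence $\tE\|\xi^{(s)}-X'\|_R\le C\gamma(s)^{1/2}h(x)$, and $(i)$ follows since $\Phi$ is Lipschitz.

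$(ii)$ Cut $I$ into at most $C/\gamma(s)$ consecutive intervals $[u_j,u_{j+1}]$ of length $\gamma(s)$, the last one being possibly shorter. Both norms in $(ii)$ compare values of $\xi$ at points of $I$ that are at most $\gamma(s)$ apart. They are thus bounded by $3\Delta$, where $\Delta=\max_j\sup_{w\in[u_j,u_{j+1}]}|\xi_w-\xi_{u_j}|$. Summing \eqref{incr} over $j$ gives $\tE[\Delta^r]\le Ch^r(x)\gamma(s)^{r/2-1}$, and we choose $r$ such that $\frac12-\frac1r=\kappa$.
\end{proof}

\begin{lemma}\label{lyap}
As $t\to+\infty$, the integral $\int_0^te_\kappa(s)\,ds$ is $O(t)$ if $\kappa=0$, is $o(t)$ if $\kappa>0$, and is $o(\sqrt t)$ if $\mathbf{(H_\kappa)}$ holds.
\end{lemma}

\begin{proof}
Taylor's formula gives $V(x+y)\le V(x)+\langle\nabla V(x),y\rangle+\lambda_1|y|^2$. So, by $\mathbf{(S_{a,1})}$,
\[
\E V(\X_{\Gamma_k})-\E V(\X_{\Gamma_{k-1}})\le\gamma_k\Big(\beta-(\rho-\lambda_1C_a\gamma_k)\,\E V^a(\X_{\Gamma_{k-1}})\Big).
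\]
These expectations are finite, and $\lambda_1C_a\gamma_k\le\rho/2$ for all but finitely many $k$. Summing and using $V>0$, we get $\sum_{k\le n}\gamma_k\E V^a(\X_{\Gamma_{k-1}})\le C\Gamma_n$. Thus $\int_0^te_0(s)ds\le Ct$ when $t=\Gamma_n$, and then for all $t\ge0$ by linear interpolation. On $[0,t)$, the nonincreasing step function $\gamma(\cdot)^\kappa$ is a nonnegative combination of indicators of intervals $[0,u)$. Hence
\[
\int_0^te_\kappa(s)\,ds\le C\int_0^t\gamma(s)^\kappa ds .
\]
The three claims follow, since $\gamma(s)\to0$ and $\int_0^{\Gamma_n}\gamma(s)^\kappa ds=\sum_{k\le n}\gamma_k^{1+\kappa}$.
\end{proof}

We now define the corrector $K$ and the centred functional $G$. With $m=\PP_\nu(F)$, set
\begin{equation}\label{K}
K(\alpha)=\frac1T\int_0^T\big(f_F(\alpha_u)-f_F(\alpha_0)\big)du-\frac{g_F(\alpha_T)-g_F(\alpha_0)}T,\qquad G=F-m+K .
\end{equation}
Both belong to $\BL_T$, because $f_F$ and $g_F$ are bounded and Lipschitz.

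\begin{lemma}\label{corr}
$(i)$ $\big|\int_0^tK(\alpha^{(s)})\,ds\big|\le C$ for every continuous path $\alpha$ and every $t\ge0$.

\smallskip
\noindent$(ii)$ $f_G=f_F-m+f_K=0$ on $\R^d$.
\end{lemma}

\begin{proof}
For a bounded continuous function $\varphi$ we have $\big|\int_0^t(\varphi(\alpha_{s+u})-\varphi(\alpha_s))ds\big|\le2u\|\varphi\|_\infty$, which proves $(i)$. It\^o's formula and $\mathbf{(C_F^2)}$ give $P_Tg_F-g_F=\int_0^TP_uf_F\,du-mT$. Hence $f_K=m-f_F$.
\end{proof}

Let $c(u)=\E_\nu[G(X)G(X^{(u)})]$. By Lemma~\ref{corr}$(ii)$ and the Markov property, $c(u)=0$ for $u\ge T$. In terms of this covariance, the variance \eqref{var} is
\begin{equation}\label{GK}
\sigma_F^2=2\int_0^Tc(u)\,du .
\end{equation}
This identity concerns the stationary diffusion only, and is proved in the Appendix.

\section{Rate of convergence for the centred functional}\label{char}

The next lemma is the only place where the uniqueness of $\nu$ is used.

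\begin{lemma}\label{aver}
For each $t\ge1$, let $(Z^t_s)_{s\in[0,t]}$ be a complex $(\cF_s)$-adapted process such that $|Z^t_s|\le C$ and $|Z^t_s-Z^t_u|\le C|s-u|/\sqrt t$. If $\Phi\in\BL_R$ and $\PP_\nu(\Phi)=0$, then
\[
J_t(\Phi):=\frac1t\int_0^t\E\big[Z^t_s\,\Phi(\xi^{(s)})\big]ds\xrightarrow[t\to+\infty]{}0 .
\]
\end{lemma}

\begin{proof}
Writing $Z=(C+\mathrm{Re}\,Z)+i(C+\mathrm{Im}\,Z)-(1+i)C$, we may assume by linearity that $Z^t_s\ge0$. Define deterministic positive measures on $\R^d$ by
\[
\mu_t(\varphi)=\frac1t\int_0^t\E[Z^t_s\,\varphi(\X_s)]\,ds .
\]
Their masses are bounded, and they are tight because $\mu_t(h)\le C$ by Lemma~\ref{lyap}. Conditioning on $\cF_s$ and using Lemmas~\ref{finite}$(i)$ and~\ref{lyap}, we get
\begin{equation}\label{Jmu}
J_t(\Psi)=\mu_t(f_\Psi)+o(1)\qquad\text{for every }\Psi\in\textstyle\bigcup_{R'>0}\BL_{R'} .
\end{equation}
Take $\Psi(\alpha)=\varphi(\alpha_u)-\varphi(\alpha_0)$, with $u>0$ and $\varphi$ bounded and Lipschitz. Then $f_\Psi=P_u\varphi-\varphi$, while a change of variable gives
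\[
J_t(\Psi)=\frac1t\int_u^t\E\big[(Z^t_{s-u}-Z^t_s)\varphi(\xi_s)\big]ds+O(1/t)=O(t^{-1/2}).
\]
So every weak limit point $\mu$ of $(\mu_t)$ as $t\to\infty$ satisfies $\mu(P_u\varphi)=\mu(\varphi)$. It is therefore invariant, hence a multiple of $\nu$, and $\mu(f_\Phi)=0$. By Prokhorov's theorem $\mu_t(f_\Phi)\to0$, and we conclude by \eqref{Jmu} with $\Psi=\Phi$.
\end{proof}

In the following statement, only the conditional mean of $Y$ has to be controlled on the scale $\sqrt t$. For the distance from $Y_s$ to $G(\xi^{(s)})$, the scale $t$ is enough.

\begin{prop}\label{clt}
Let $(Y_s)_{s\ge0}$ be a real, right continuous, uniformly bounded process such that $Y_s$ is $\cF_{s+T}$-measurable and
\begin{equation}\label{hyp}
\int_0^t\E\big|\E[Y_s\,|\,\cF_{\un s}]\big|\,ds=o(\sqrt t),\qquad\int_0^t\E\big|Y_s-G(\xi^{(s)})\big|\,ds=o(t).
\end{equation}
Then $t^{-1/2}\int_0^tY_s\,ds$ converges in law to $\mathcal N(0,\sigma_F^2)$ as $t\to+\infty$.
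\end{prop}

\begin{proof}
Fix $\theta\in\R$ and put $L=T+\gamma_1$. For $t\ge1$, set $\varepsilon=\theta/\sqrt t$ and
\[
Z_s=Z^t_s=\exp\Big(i\varepsilon\int_0^{(s-L)_+}Y_u\,du+\tfrac12\varepsilon^2\sigma_F^2\,s\Big),\qquad0\le s\le t+2L .
\]
This process is bounded uniformly in $t$, and is Lipschitz in $s$ with constant $O(t^{-1/2})$. Since $s-L+T\le\un s$, the variable $Z_s$ is $\cF_{\un s}$-measurable. For almost every $s\in[0,t]$,
\begin{align*}
\frac d{ds}Z_{s+2L}&=\big(i\varepsilon Y_{s+L}+\tfrac12\varepsilon^2\sigma_F^2\big)Z_{s+2L},\\
Z_{s+2L}&=Z_{s+L}\Big(1+i\varepsilon\int_0^LY_{s+u}\,du\Big)+O(1/t).
\end{align*}
Insert the second line into the first, and use $Z_{s+L}=Z_s+O(t^{-1/2})$ in the terms of order $\varepsilon^2$. After integrating over $[0,t]$ and taking expectations, we obtain
\begin{align}
\E[Z_{t+2L}-Z_{2L}]={}&\frac{i\theta}{\sqrt t}\int_L^{t+L}\E[Z_sY_s]\,ds\nonumber\\
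&+\frac{\theta^2}t\int_0^t\E\Big[Z_s\Big(\frac{\sigma_F^2}2-Y_{s+L}\int_0^LY_{s+u}\,du\Big)\Big]ds+O(t^{-1/2}).\label{main}
\end{align}
The first term tends to $0$, by conditioning on $\cF_{\un s}$ and the first part of \eqref{hyp}. As $Y$, $G$ and $Z$ are bounded, the second part of \eqref{hyp} shows that the second term equals $\theta^2J_t(\Phi)+o(1)$, where
\[
\Phi(\alpha)=\frac{\sigma_F^2}2-G(\alpha^{(L)})\int_0^LG(\alpha^{(u)})\,du .
\]
Now $\Phi\in\BL_{L+T}$, and $\PP_\nu(\Phi)=\frac12\sigma_F^2-\int_0^Lc(L-u)\,du=0$ by \eqref{GK}. By Lemma~\ref{aver}, the right-hand side of \eqref{main} thus tends to $0$. Since $Z_{2L}=1+O(t^{-1/2})$,
\[
e^{\theta^2\sigma_F^2/2}\;\E\exp\Big(\frac{i\theta}{\sqrt t}\int_0^tY_s\,ds\Big)=\E[Z_{t+2L}]+O(t^{-1/2})\longrightarrow1 .
\]
L\'evy's continuity theorem completes the proof.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

\noindent\textbf{Proof of Theorem~\ref{th1}$(a)$.} Take
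\[
Y_s=F(\xi^{(\un s)})-m+K(\xi^{(s)}).
\]
Apply Lemma~\ref{finite}$(i)$ to $F$ at time $\un s$ and to $K$ at time $s$. Since $\X_{\un s}=\X_s$ is $\cF_{\un s}$-measurable and $f_F-m+f_K=0$, this gives the first of the bounds
\begin{equation}\label{check}
\E\big|\E[Y_s\,|\,\cF_{\un s}]\big|\le Ce_{1/2}(s),\qquad\E\big|Y_s-G(\xi^{(s)})\big|\le Ce_{1/4}(s).
\end{equation}
The second one follows from Lemma~\ref{finite}$(ii)$. By Lemma~\ref{lyap}, \eqref{hyp} holds. By Lemma~\ref{corr}$(i)$,
\[
\int_0^{\Gamma_n}Y_s\,ds=\Gamma_n\big(\bar\nu^{(n)}(\xi,F)-m\big)+O(1),
\]
so the result is Proposition~\ref{clt} along $t=\Gamma_n$.\hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem~\ref{th1}$(b)$.} Replace $F(\xi^{(\un s)})$ by $F(\X^{(\un s)})$ in $Y_s$. By Lemma~\ref{finite}$(ii)$, this adds at most $Ce_\kappa(s)$ to each bound in \eqref{check}. As $e_{1/2}\le Ce_\kappa$, Lemma~\ref{lyap} and $\mathbf{(H_\kappa)}$ give \eqref{hyp} again, and we conclude as in $(a)$.\hfill$\Box$

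\medskip
\noindent\textbf{Proof of Theorem~\ref{th2}.} For the scheme, take $Y_s=G(\xi^{(s)})$. Then \eqref{check} holds by Lemmas~\ref{finite}$(i)$ and~\ref{corr}$(ii)$, and we conclude as above.

For the diffusion, read Section~\ref{char} with $\xi=\X=X^x$, $\un s=s$ and $L=T$. That section uses only two facts about the scheme. The first is Lemma~\ref{finite}$(i)$, whose left-hand side is now $0$ by the Markov property. The second is $\int_0^t\E[h(X^x_s)]ds=O(t)$, which follows from It\^o's formula and $\mathcal AV\le\beta-\rho V^a$. For $Y_s=G(X^x_{s+\cdot})$ both integrals in \eqref{hyp} vanish, so Proposition~\ref{clt} and Lemma~\ref{corr}$(i)$ give the result.\hfill$\Box$

\section*{Appendix}
\subsection*{Proof of identity \eqref{GK}.}

We compute the asymptotic variance of $S_t=\int_0^tG(X^{(s)})\,ds$ in two ways. Here $X$ is the stationary solution: $X_0$ has law $\nu$, is independent of $W$, and is added to the filtration. By stationarity, for $t\ge T$,
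\begin{equation}\label{way1}
\frac1t\,\E_\nu[S_t^2]=2\int_0^T\Big(1-\frac ut\Big)c(u)\,du\xrightarrow[t\to+\infty]{}2\int_0^Tc(u)\,du .
\end{equation}
Next, put $U_s=F(X^{(s)})-f_F(X_s)$, $A_t=\int_0^tU_s\,ds$ and
\[
M_t=\int_0^t\langle\sigma^*\nabla g_F(X_s),dW_s\rangle=g_F(X_t)-g_F(X_0)-\int_0^t\big(f_F(X_s)-m\big)ds .
\]
Since $\E_\nu[U_s\,|\,\cF_s]=0$, the process $N_t=\E_\nu[A_t\,|\,\cF_t]-M_t$ is a square integrable martingale, and \eqref{var} reads $T\sigma_F^2=\E_\nu[(N_{2T}-N_T)^2]$. For $k\ge1$, the variable $A_{(k-1)T}$ is $\cF_{kT}$-measurable, so it cancels in $N_{(k+1)T}-N_{kT}$. By the Markov property, this increment is then the same function of the path $X^{((k-1)T)}$ as $N_{2T}-N_T$ is of $X$. Stationarity and orthogonality of the increments give
\[
\E_\nu[N_{nT}^2]=\E_\nu[N_T^2]+(n-1)T\sigma_F^2 .
\]
Finally,
\[
S_t-N_t=\big(A_t-\E_\nu[A_t\,|\,\cF_t]\big)+g_F(X_t)-g_F(X_0)+\int_0^tK(X^{(s)})\,ds
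\]
is bounded uniformly in $t$: only the $U_s$ with $s>t-T$ contribute to the first term, and Lemma~\ref{corr}$(i)$ bounds the last one. Hence $\E_\nu[S_{nT}^2]/(nT)\to\sigma_F^2$. Comparison with \eqref{way1} proves \eqref{GK}.\hfill$\Box$

\begin{remark}
The same argument gives $\sigma_F^2=\lim_{t\to\infty}\frac1t\E_\nu[(A_t-M_t)^2]$. For $s\le t-T$ we have $\E_\nu[U_sM_t]=\E_\nu[U_s(M_{s+T}-M_s)]=\E_\nu[F(X)M_T]$. Expanding the square, we find
\[
\sigma_F^2=2\int_0^T\E_\nu[U_0U_v]\,dv-2\,\E_\nu[F(X)M_T]+\int|\sigma^*\nabla g_F|^2\,d\nu .
\]
In Remark 3 of the arXiv version of \cite{PP12}, the first integral carries an extra factor $1-v/T$, which should be removed. Formula \eqref{var} and the theorems of that paper are not affected.
\end{remark}

\end{document}
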